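\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Omb}{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{tma}{Theorem}
\newtheorem{corolario}[tma]{Corollary}
\newtheorem{lemma}[tma]{Lemma}
\newtheorem{prop}[tma]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[tma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[tma]{Remark}

\begin{document}

\title[Tug-of-War and the mixed problem: a short proof]
{Tug-of-War games and the mixed problem for the infinity laplacian: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Charro, Garc\'{\i}a Azorero and Rossi
that identifies the continuous value of the Tug-of-War game with the viscosity
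solution to
$$
\left\{
\begin{array}{ll}
-\Delta_{\infty}u=0\quad & \text{in}\ \Omega,\\
\ \partial u/\partial n=0\quad & \text{on}\ \Gamma_N,\\
\ u=F\quad & \text{on}\ \Gamma_D.
\end{array}
\right.
$$
One Taylor expansion along a line gives the equation and the Neumann condition
together. Uniqueness follows by maximizing $u(x)-v(y)$ over pairs of nearby
points and showing that an optimal pair can be replaced by its midpoint. This
step uses neither games nor finite difference equations.
\end{abstract}

\maketitle

\section{Introduction}

In a Tug-of-War game two players compete for the control of a token, and a fair
coin decides who moves it at each turn. Peres, Schramm, Sheffield and Wilson
\cite{PSSW} showed that, for small steps, the game is governed by the infinity
laplacian. This note concerns the case in which only a part of the boundary
stops the game.

Let us fix the setting. The set $\Omega\subset\R^d$ is a bounded domain, and
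$\partial\Omega$ is the disjoint union of a nonempty closed set $\Gamma_D$ and a
set $\Gamma_N$ of class $C^1$. The latter means that near each point of
$\Gamma_N$ we have $\Omega=\{\rho<0\}$ for some $C^1$ function $\rho$ with
$\nabla\rho\neq0$. The exterior normal is then $n=\nabla\rho/|\nabla\rho|$. The
set $\Gamma_D$ may be irregular, and $F:\Gamma_D\to\R$ is Lipschitz. We write
$$
K_r(x)=\overline{B_r(x)}\cap\Omb .
$$

In the $\epsilon$-game, when the token is at $x\in\Omb\setminus\Gamma_D$, the
winner of the toss moves it to a point of $K_\epsilon(x)$. Play stops on
$\Gamma_D$, and Player II pays Player I the value of $F$ at the final position.
The \emph{value} $u_\epsilon(x)$ is the best expected payment that either player
can guarantee from $x$, where a play that fails to end almost surely counts as
the worst outcome for that player; see \cite[Section 1.2]{PSSW}. It is a bounded
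function, equal to $F$ on $\Gamma_D$. Conditioning on the first toss
\cite[Lemma 1.1]{PSSW} gives the \emph{Dynamic Programming Principle}
\begin{equation}\label{DPP}
2u_\epsilon(x)=\sup_{K_\epsilon(x)}u_\epsilon+\inf_{K_\epsilon(x)}u_\epsilon,
\qquad x\in\Omb\setminus\Gamma_D .
\end{equation}
We use nothing else about the game. A function $u\in\mathcal{C}(\Omb)$ is the
\emph{continuous value} of the game if $u_\epsilon\to u$ uniformly as
$\epsilon\to0$.

\medskip

When $\Gamma_N=\emptyset$, the continuous value is the infinity harmonic
extension of $F$, which is unique by Jensen's theorem \cite{Jensen}. Charro,
Garc\'{\i}a Azorero and Rossi \cite{CGR} found that in general the right problem
is
\begin{equation}\label{mixed}
\left\{
\begin{array}{ll}
\displaystyle -\Delta_{\infty}u(x)=0\quad & \text{in}\ \Omega,\\[6pt]
\displaystyle \ \frac{\partial u}{\partial n}(x)=0\quad & \text{on}\ \Gamma_N,\\[8pt]
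\displaystyle \ u(x)=F(x)\quad & \text{on}\ \Gamma_D.
\end{array}
\right.
\end{equation}
Their main result, which we prove again here, is the following.

\begin{tma}[{\cite[Theorem 1]{CGR}}]\label{teo.main}
Let $\Omega$, $\Gamma_D$, $\Gamma_N$ and $F$ be as above.
\begin{enumerate}
\item[i)] The continuous value of the game is a viscosity solution to
\eqref{mixed}.
\item[ii)] Suppose in addition that
\begin{equation}\label{H}\tag{H}
\langle x^*-z,\,n(x^*)\rangle>0
\qquad\text{for all } x^*\in\Gamma_N \text{ and } z\in\Omb\setminus\{x^*\}.
\end{equation}
Then every viscosity solution to \eqref{mixed} equals the continuous value.
\end{enumerate}
\end{tma}

\begin{corolario}\label{cor.unique}
Under \eqref{H}, problem \eqref{mixed} has exactly one viscosity solution.
\end{corolario}

The proof of i) in \cite{CGR} reflects the minimum point of a test function
through the center of a small ball. It treats interior points first, and then
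four boundary cases, according to the direction of the gradient and the distance
from the center to $\partial\Omega$. We keep the idea of reflecting, with two
changes. We minimize over the \emph{whole} ball, ignoring $\Omega$, and we always
take a \emph{full} step in the opposite direction. The position of the ball
relative to $\partial\Omega$ then plays no role, and one computation covers all
the cases.

Part ii) is reduced in \cite{CGR} to the characterization of the continuous value
by comparison with quadratic functions \cite[Theorem 1.8]{PSSW}, which rests on
game arguments. The simplest alternative that we know is the comparison principle
of Armstrong, Smart and Somersille \cite[Theorem 2.3]{ASS}. It is stated for
convex $C^1$ domains and a more general equation, and it adapts the proof of
Jensen's theorem by Armstrong and Smart \cite{AS}. That method has four steps:
\begin{enumerate}
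\item comparison with cones, as in Crandall, Evans and Gariepy \cite{CEG};
\item finite difference inequalities for the maxima and minima over balls;
\item a comparison lemma for those inequalities, proved in two cases, which goes
back to Le Gruyer and Archer \cite{LGA}, \cite{LG};
\item a passage to the limit in the radius.
\end{enumerate}
Our proof descends from this one. We keep the first step, for a single cone, and
we borrow the device of \cite{LGA} and \cite{AS} of breaking ties among maximum
points by the size of $u$. The quantity that we maximize is also essentially that
of \cite{AS}. The difference is that we regard it as a function of a \emph{pair}
of points. Steps (2)--(4) are then replaced by one observation about the original
functions at a fixed radius: if $(x,y)$ is an optimal pair and $z$ is close to
both points, then $(z,z)$ is an optimal pair. This observation gives both a first
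optimal point on the diagonal and its propagation to all of $\Omb$.

\medskip

Parts i) and ii) of Theorem \ref{teo.main} are proved in Sections 2 and 3,
respectively. The statement of the theorem takes the existence of the continuous
value for granted, as \cite{CGR} does on the basis of \cite[Theorem 1.3]{PSSW}.
In Section 4 we add a proof of this existence under \eqref{H}, so that part ii)
and Corollary \ref{cor.unique} do not depend on that result either.

\section{The limit of the game values solves the mixed problem}

As in \cite{PSSW} and \cite{CGR}, the class $S(x_0)$ of test functions consists
of the functions $\phi$ that are $\mathcal{C}^2$ near $x_0$ and satisfy either
$\nabla\phi(x_0)\neq0$, or $\nabla\phi(x_0)=0$ and $D^2\phi(x_0)=\lambda I$ for
some $\lambda\in\R$. In the first case
$$
\Delta_\infty\phi(x_0)=
\Big\langle D^2\phi(x_0)\frac{\nabla\phi(x_0)}{|\nabla\phi(x_0)|},
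\frac{\nabla\phi(x_0)}{|\nabla\phi(x_0)|}\Big\rangle,
$$
and in the second case $\Delta_\infty\phi(x_0)=\lambda$.

\begin{defi}\label{def.visc}
An upper semicontinuous function $u:\Omb\to\R$ is a \emph{viscosity subsolution}
to \eqref{mixed} if $u\le F$ on $\Gamma_D$ and the following holds. Whenever
$x_0\in\Omega\cup\Gamma_N$, $\phi\in S(x_0)$ and $u-\phi$ has a strict local
maximum at $x_0$ relative to $\Omb$, we have
$$
-\Delta_\infty\phi(x_0)\le0,\qquad\text{or}\qquad
x_0\in\Gamma_N\ \text{ and }\ \langle\nabla\phi(x_0),n(x_0)\rangle\le0 .
$$
A function $v$ is a \emph{supersolution} if $-v$ is a subsolution with datum
$-F$. A \emph{solution} is a function with both properties.
\end{defi}

\begin{proof}[Proof of part {\rm i)} of Theorem \ref{teo.main}]
Let $u$ be the continuous value. Clearly $u=F$ on $\Gamma_D$. Since \eqref{DPP}
is preserved by a change of sign, it suffices to show that $u$ is a
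supersolution.

Let $x_0\in\Omega\cup\Gamma_N$ and $\phi\in S(x_0)$, and suppose that $x_0$ is
the only minimum point of $u-\phi$ in $K_R(x_0)$, where $R<\dist(x_0,\Gamma_D)$.
If $x_0\in\Gamma_N$ we may assume that
\begin{equation}\label{inward}
\langle\nabla\phi(x_0),n(x_0)\rangle<0,
\end{equation}
as otherwise there is nothing to prove. We must show that
$\Delta_\infty\phi(x_0)\le0$.

By uniform convergence, there are points $x_\epsilon\in K_R(x_0)$ with
\begin{equation}\label{almost.min}
(u_\epsilon-\phi)(x_\epsilon)\le\inf_{K_R(x_0)}(u_\epsilon-\phi)+\epsilon^3,
\qquad x_\epsilon\to x_0 .
\end{equation}
For small $\epsilon$ we thus have
$u_\epsilon-u_\epsilon(x_\epsilon)\ge\phi-\phi(x_\epsilon)-\epsilon^3$ in
$K_\epsilon(x_\epsilon)$, and \eqref{DPP} gives
\begin{equation}\label{VDPP}
\sup_{K_\epsilon(x_\epsilon)}\phi+\inf_{K_\epsilon(x_\epsilon)}\phi
-2\phi(x_\epsilon)\le2\epsilon^3 .
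\end{equation}

Let $y_\epsilon$ be a minimum point of $\phi$ in the whole ball
$\overline{B_\epsilon(x_\epsilon)}$; it need not belong to $\Omb$. Write
$$
y_\epsilon=x_\epsilon-t_\epsilon e_\epsilon,\qquad
|e_\epsilon|=1,\quad|t_\epsilon|\le\epsilon,
$$
with the sign of $e_\epsilon$ chosen so that
$\langle\nabla\phi(x_\epsilon),e_\epsilon\rangle\ge0$. If
$\nabla\phi(x_0)\neq0$, then for small $\epsilon$ the point $y_\epsilon$ lies on
the sphere, and $e_\epsilon$ is parallel to $\nabla\phi(y_\epsilon)$ by the
Lagrange multiplier rule. Hence
$e_\epsilon\to\nabla\phi(x_0)/|\nabla\phi(x_0)|$. We deduce two facts.

\begin{enumerate}
\item[(a)] $\langle D^2\phi(x_0)e_\epsilon,e_\epsilon\rangle\to
\Delta_\infty\phi(x_0)$. This is also true if $\nabla\phi(x_0)=0$, since then
$D^2\phi(x_0)=\Delta_\infty\phi(x_0)\,I$.
\item[(b)] For small $\epsilon$, the segment from $x_\epsilon$ to
$x_\epsilon+\epsilon e_\epsilon$ lies in $\Omb$. This is obvious if
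$x_0\in\Omega$. If $x_0\in\Gamma_N$, then \eqref{inward} shows that the defining
function $\rho$ decreases along the segment.
\end{enumerate}

By (b), the supremum in \eqref{VDPP} is at least
$\phi(x_\epsilon+\epsilon e_\epsilon)$. The infimum is at least
$\phi(y_\epsilon)$. So Taylor's formula and (a) give
\begin{align*}
2\epsilon^3&\ge\phi(x_\epsilon+\epsilon e_\epsilon)
+\phi(x_\epsilon-t_\epsilon e_\epsilon)-2\phi(x_\epsilon)\\
&=(\epsilon-t_\epsilon)\langle\nabla\phi(x_\epsilon),e_\epsilon\rangle
+\frac{\epsilon^2+t_\epsilon^2}{2}\big(\Delta_\infty\phi(x_0)+o(1)\big).
\end{align*}
The first term in the last line is nonnegative. Therefore
$\Delta_\infty\phi(x_0)+o(1)\le4\epsilon$, and we let $\epsilon\to0$.
\end{proof}

\begin{remark}
Our moves are those of \cite{CGR}. In \cite{PSSW} the token moves to a point at
path distance less than $\epsilon$. The proof applies to that game as well. Its
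set of moves from $x_\epsilon$ lies in $\overline{B_\epsilon(x_\epsilon)}$ and
contains the segment in (b) without its far end, which is all that we used.
\end{remark}

\begin{remark}
We have made explicit two conventions that the theorem requires and that are
tacit in \cite{CGR}. First, $\Gamma_N$ is relatively open. Otherwise, take the
disc $\Omega=B_1((0,1))$ with $\Gamma_N=\{0\}$ and $F=x_2$. The continuous value
is $x_2$, and the test function $x_2/2+x_2^2$ at the origin contradicts i).
Second, the Dirichlet condition holds at every point of $\Gamma_D$, and not only
where a test function touches. Otherwise, take a punctured disc with
$\Gamma_N=\emptyset$. Aronsson's infinity harmonic function
$|x_1|^{4/3}-|x_2|^{4/3}$ cannot be touched at the origin, so it would be a
solution for every choice of $F(0)$, contradicting ii).
\end{remark}

\section{A subsolution to the mixed problem lies below every supersolution}

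From now on we assume \eqref{H}. This does not make $\Omega$ convex, since it
says nothing about $\Gamma_D$. However, a segment can only leave $\Omb$ through
$\Gamma_D$:
\begin{equation}\label{segment}
\text{if } x,y\in\Omb,\ \ p\in[x,y]\ \text{ and }\
[x,p]\cap\Gamma_D=\emptyset,\quad\text{then } p\in\Omb .
\end{equation}
Otherwise, the point $x^*$ of $[x,p]\cap\Omb$ nearest to $p$ would lie on
$\Gamma_N$. By \eqref{H}, the vector $y-x^*$ points strictly into $\Omega$ at
$x^*$, so there would be a nearer point.

The proof of ii) consists of two lemmas. The first one is the usual comparison
with a cone; see \cite{CEG} and \cite{AS}, and, for the use of \eqref{H} on the
boundary, \cite{CGR} and \cite[Lemma 3.1]{ASS}.

\begin{lemma}\label{lem.cone}
Let $u$ be a subsolution to \eqref{mixed}, and let $z\in\Omb$ and $r>0$ satisfy
$\dist(z,\Gamma_D)>2r$. Then
$$
2u(x)\le u(z)+\max_{K_{2r}(z)}u\qquad\text{for all } x\in K_r(z).
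$$
\end{lemma}

\begin{proof}
Take any $b$ with $u(z)+2rb>\max_{K_{2r}(z)}u$, so that $b>0$. For small
$\delta>0$, the function $Q(t)=bt-\delta t^2$ satisfies $Q'>0$ in $[0,2r]$ and
$u(z)+Q(2r)>\max_{K_{2r}(z)}u$. Let $x^*$ be a maximum point of
$u-Q(|\cdot-z|)$ in $K_{2r}(z)$. The last inequality shows that $|x^*-z|<2r$.

Suppose that $x^*\neq z$. Then $\phi(x)=Q(|x-z|)+|x-x^*|^4$ belongs to $S(x^*)$,
and $u-\phi$ has a strict local maximum at $x^*$. But
$-\Delta_\infty\phi(x^*)=2\delta>0$, and $\nabla\phi(x^*)$ is a positive
multiple of $x^*-z$. In view of \eqref{H}, this contradicts
Definition \ref{def.visc}.

Hence $x^*=z$, and so $u(x)\le u(z)+br$ for $x\in K_r(z)$. Now take the infimum
over $b$.
\end{proof}

\begin{lemma}\label{lem.comparison}
If $u$ is a subsolution and $v$ is a supersolution to \eqref{mixed}, then
$u\le v$ in $\Omb$.
\end{lemma}

\begin{proof}
Suppose that $m=\max_{\Omb}(u-v)>0$. Since $u\le v$ on the compact set
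$\Gamma_D$, semicontinuity gives $r>0$ such that
\begin{equation}\label{far}
u(x)-v(y)<m\qquad\text{whenever } x,y\in K_{3r}(p)\text{ for some }p\in\Gamma_D.
\end{equation}
Set
$$
M=\max\big\{u(x)-v(y):\ x,y\in\Omb,\ |x-y|\le2r\big\}\ge m .
$$
The pairs that attain $M$ form a compact set. Among them, call \emph{optimal}
those for which $u(x)$ is largest.

\medskip

{\bf Claim.} {\it If $(x,y)$ is optimal and $z\in\Omb$ is within distance $r$ of
both $x$ and $y$, then $(z,z)$ is optimal.}

\medskip

By \eqref{far} we have $\dist(z,\Gamma_D)>2r$. Lemma \ref{lem.cone}, applied to
$u$ and to $-v$, gives points $x',y'\in K_{2r}(z)$ with
\begin{equation}\label{two}
2u(x)\le u(z)+u(x'),\qquad 2v(y)\ge v(z)+v(y').
\end{equation}
Subtracting, we get
$$
2M\le\big[u(x')-v(z)\big]+\big[u(z)-v(y')\big].
$$
Neither bracket exceeds $M$, so the pair $(x',z)$ attains $M$. Since $(x,y)$ is
optimal, $u(x')\le u(x)$, and then \eqref{two} gives $u(z)\ge u(x)\ge u(x')$.
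Thus $(z,z)$ attains $M$ too, and it is optimal. The claim is proved.

\medskip

Let $E$ be the set of points $z\in\Omb$ for which $(z,z)$ is optimal. Take an
optimal pair $(x,y)$. The segment $[x,y]$ misses $\Gamma_D$ by \eqref{far}, so
its midpoint lies in $\Omb$ by \eqref{segment}, and hence in $E$ by the claim.
The claim also shows that $K_r(z)\subset E$ for every $z\in E$. As $\Omb$ is
connected, $E=\Omb$. But then $u-v=M>0$ on $\Gamma_D$, a contradiction.
\end{proof}

\begin{proof}[Proof of part {\rm ii)} of Theorem \ref{teo.main}]
The continuous value is a solution to \eqref{mixed} by part i), and any two
solutions are equal by Lemma \ref{lem.comparison}.
\end{proof}

\begin{remark}
It is enough to assume \eqref{H} with $\ge$ in place of $>$, so flat pieces of
$\Gamma_N$ are allowed. Indeed, the inequality is then still strict for $z$ in
the open set $\Omega$. Hence Lemma \ref{lem.cone} holds for $z\in\Omega$, and
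\eqref{segment} holds for $y\in\Omega$. For $z\in\partial\Omega$, apply the lemma
with centers $z_k\in\Omega$, $z_k\to z$, and radii $r+|z_k-z|$, and use upper
semicontinuity. For $y\in\partial\Omega$, approximate $y$ from $\Omega$ and use
that $\Gamma_D$ and $\Omb$ are closed. Hypothesis \eqref{H} is not used anywhere
else.
\end{remark}

\section{The continuous value of the game exists}

This section is not needed for the proofs above. It combines them with a barrier
and the method of relaxed limits of Barles and Souganidis \cite{BS}.

\begin{prop}\label{prop.exists}
Assume \eqref{H}. For $0<\epsilon\le1$, let $u_\epsilon$ be a bounded function
that satisfies \eqref{DPP} and equals $F$ on $\Gamma_D$. Then $u_\epsilon$
converges uniformly, as $\epsilon\to0$, to a viscosity solution to \eqref{mixed}.
\end{prop}

\begin{proof}
Let $b=\Lip(F)+2(1+\diam\Omega)$ and $Q(t)=bt-t^2$, so that
$\Lip(F)\le Q'\le b$ in $[0,1+\diam\Omega]$. Fix $z\in\Gamma_D$ and put
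$$
\psi(x)=F(z)+Q(|x-z|)+3b\epsilon\,\chi_{\Omb\setminus\Gamma_D}(x).
$$
Then $\psi\ge F$ on $\Gamma_D$. Let $x\in\Omb\setminus\Gamma_D$ and $t=|x-z|$.
We have
$$
\sup_{K_\epsilon(x)}\psi-\psi(x)\le Q(t+\epsilon)-Q(t)\le b\epsilon .
$$
If $K_\epsilon(x)$ meets $\Gamma_D$, then
$\inf_{K_\epsilon(x)}\psi-\psi(x)\le-2b\epsilon$. If it does not, then
$t>\epsilon$, and by \eqref{segment} a step of length $\epsilon$ towards $z$
stays in $\Omb$. Hence
$\inf_{K_\epsilon(x)}\psi-\psi(x)\le Q(t-\epsilon)-Q(t)$. Since
$b\epsilon\ge2\epsilon^2$, in both cases
$$
\sup_{K_\epsilon(x)}\psi+\inf_{K_\epsilon(x)}\psi\le2\psi(x)-2\epsilon^2 .
$$
Let $\mu=\sup_{\Omb}(u_\epsilon-\psi)$. The last inequality and \eqref{DPP} give
$u_\epsilon-\psi\le\mu-\epsilon^2$ outside $\Gamma_D$. Therefore
$\mu=\sup_{\Gamma_D}(F-\psi)\le0$. The same argument applies to $-u_\epsilon$,
and we obtain
$$
|u_\epsilon(x)-F(z)|\le b\,(|x-z|+3\epsilon),\qquad x\in\Omb,\ z\in\Gamma_D .
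$$
Consequently, the semicontinuous functions
$$
\underline{u}(x)=\liminf_{y\to x,\ \epsilon\to0}u_\epsilon(y),\qquad
\overline{u}(x)=\limsup_{y\to x,\ \epsilon\to0}u_\epsilon(y)
$$
are finite, and they equal $F$ on $\Gamma_D$.

Suppose that $x_0\in\Omega\cup\Gamma_N$ is the only minimum point of
$\underline{u}-\phi$ in $K_R(x_0)$. Choose a sequence $\epsilon\to0$ and points
$p_\epsilon\to x_0$ with $u_\epsilon(p_\epsilon)\to\underline{u}(x_0)$, and let
$x_\epsilon$ satisfy the inequality in \eqref{almost.min}. Every limit point
$\bar x$ of $x_\epsilon$ satisfies
$(\underline{u}-\phi)(\bar x)\le(\underline{u}-\phi)(x_0)$, so
$x_\epsilon\to x_0$. Thus \eqref{almost.min} holds along a sequence, and this was
the only use of convergence in Section 2. Hence $\underline{u}$ is a
supersolution and, by symmetry, $\overline{u}$ is a subsolution.

Lemma \ref{lem.comparison} now gives $\overline{u}\le\underline{u}$, so the two
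functions coincide. Since $\Omb$ is compact, this means that $u_\epsilon$
converges uniformly to their common value, which is a solution.
\end{proof}

Corollary \ref{cor.unique} follows from Proposition \ref{prop.exists} and
Lemma \ref{lem.comparison}.

\begin{thebibliography}{99}

\bibitem{AS} S. N. Armstrong and C. K. Smart,
\emph{An easy proof of Jensen's theorem on the uniqueness of infinity harmonic
functions}, Calc. Var. Partial Differential Equations \textbf{37} (2010),
381--384.

\bibitem{ASS} S. N. Armstrong, C. K. Smart and S. J. Somersille,
\emph{An infinity Laplace equation with gradient term and mixed boundary
conditions}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1763--1776.

\bibitem{BS} G. Barles and P. E. Souganidis,
\emph{Convergence of approximation schemes for fully nonlinear second order
equations}, Asymptotic Anal. \textbf{4} (1991), 271--283.

\bibitem{CGR} F. Charro, J. Garc\'{\i}a Azorero and J. D. Rossi,
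\emph{A mixed problem for the infinity Laplacian via Tug-of-War games},
Calc. Var. Partial Differential Equations \textbf{34} (2009), 307--320.

\bibitem{CEG} M. G. Crandall, L. C. Evans and R. F. Gariepy,
\emph{Optimal Lipschitz extensions and the infinity Laplacian},
Calc. Var. Partial Differential Equations \textbf{13} (2001), 123--139.

\bibitem{Jensen} R. Jensen,
\emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the
gradient}, Arch. Rational Mech. Anal. \textbf{123} (1993), 51--74.

\bibitem{LG} E. Le Gruyer,
\emph{On absolutely minimizing Lipschitz extensions and PDE
$\Delta_\infty(u)=0$}, NoDEA Nonlinear Differential Equations Appl. \textbf{14}
(2007), 29--55.

\bibitem{LGA} E. Le Gruyer and J. C. Archer,
\emph{Harmonious extensions}, SIAM J. Math. Anal. \textbf{29} (1998), 279--292.

\bibitem{PSSW} Y. Peres, O. Schramm, S. Sheffield and D. B. Wilson,
\emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. \textbf{22}
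(2009), 167--210.

\end{thebibliography}

\end{document}
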